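\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\essosc}{ess\,osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Sharp restriction formulas for the Hofer distance]{Sharp restriction formulas for the Hofer distance between closed subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

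\begin{abstract}
Usher showed that the Hofer distance between two closed subsets of a $2n$-dimensional symplectic manifold can be computed from the oscillations of Hamiltonians along one of the subsets. We find the smallest closed set along which the oscillation needs to be measured. We then prove that one may disregard any part of the subset that has zero $n$-dimensional Hausdorff measure, or is $\sigma$-finite and purely unrectifiable. In particular the distance vanishes on the orbit of every closed set of Hausdorff dimension less than $n$. In contrast, every $\R^{2n}$ contains a compact set of covering dimension at most two with positive displacement energy.
\end{abstract}

\maketitle

By a theorem of Usher \cite{U2}, the Hofer distance from a closed subset $A$ of a symplectic manifold $(M^{2n},\omega)$ to one of its Hamiltonian images can be computed by measuring Hamiltonians along $A$ alone. This paper asks how much of $A$ is really needed. The first section identifies the smallest closed set that can replace $A$ in Usher's formula, and shows that the oscillation only has to be measured within each component of the frontier of $A$ (Theorem \ref{main}). The second section turns this into an explicit statement (Theorem \ref{delete}): sets of zero $n$-dimensional Hausdorff measure can be deleted from $A$, as can purely unrectifiable sets of $\sigma$-finite measure. Thus for compact $A$ the oscillation in Usher's formula can be replaced by the \emph{essential} oscillation with respect to $n$-dimensional Hausdorff measure. No regularity of $A$ and no hypothesis on $M$ is required, and the exponent $n$ is optimal. We end by showing that there is no such result for covering dimension: in every $\R^{2n}$ there is a nonempty compact set of covering dimension at most two on whose orbit the distance is nondegenerate (Theorem \ref{wild}).

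\section{Where the Hamiltonian has to be measured}

Energy-capacity inequalities, beginning with those of \cite{Ho} and \cite{LM}, bound from below the oscillation of any Hamiltonian that moves a set $A$ in a prescribed way. In \cite{BM} and \cite{HLS} such bounds were found to hold, for certain Lagrangian submanifolds $A$, with the oscillation taken only over $A$. Usher explained this by proving in \cite[Theorem 1.3]{U2} that the Hofer distance $\delta$ between closed sets always satisfies
\begin{equation}\label{usher}
\delta(A,A')=\inf\left\{\left.\int_0^1\osc_A H_t\,dt\ \right|\ \phi_H^1(A)=A'\right\}.
\end{equation}
One inequality here is trivial, so the content of (\ref{usher}) is an upper bound for $\delta(A,\phi_H^1(A))$ that holds for each individual $H$. Improving the formula means making the integrand smaller.

There is a hint of how to do so in \cite[Proposition 2.2]{U2}, according to which $\delta(A,\phi_H^1(A))=0$ whenever $H$ vanishes on the rigid locus $R_A\subset A$ introduced in \cite{U1}. The theorem of this section contains both that result and (\ref{usher}). In place of the time-reversal argument of \cite{U2} we use the subadditivity of $\phi\mapsto\delta(A,\phi(A))$, which reduces everything to the study of a single seminorm on functions.

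Our conventions are those of \cite{U2}. The manifold $(M,\omega)$ has no boundary and has dimension $2n\geq 2$, and $C_0^\infty$ denotes compactly supported smooth functions. A function $H\in C_0^\infty([0,1]\times M)$, with $H_t=H(t,\cdot)$, generates the isotopy $\phi_H^t$ through the equation $\omega(\cdot,X_{H_t})=dH_t$. The time-one maps form the group $Ham(M,\omega)$. We write $\osc_SF=\sup_SF-\inf_SF$, with $\osc_\varnothing F=0$. The Hofer norm $\|\phi\|$ is the infimum of $\int_0^1\osc_MH_t\,dt$ over all $H$ with $\phi_H^1=\phi$.

Fix a closed set $A\subset M$. Its orbit $\cL(A)$ under $Ham(M,\omega)$ carries the invariant pseudometric $\delta(A_0,A_1)=\inf\{\|\phi\|\mid\phi(A_0)=A_1\}$. Put
\[
\ell(\phi)=\delta(A,\phi(A)).
\]
The triangle inequality and the invariance of $\delta$ give
\begin{equation}\label{subadd}
\ell(\phi\psi)\leq\ell(\phi)+\ell(\psi),\qquad \ell(\phi^{-1})=\ell(\phi),\qquad \ell(\phi)\leq\|\phi\|.
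\end{equation}
Since $(\phi_K^t)^{-1}\phi_H^t$ is generated by $(H_t-K_t)\circ\phi_K^t$, it follows that
\begin{equation}\label{compare}
|\ell(\phi_H^s)-\ell(\phi_K^s)|\leq\int_0^s\osc_M(H_t-K_t)\,dt.
\end{equation}
By (\ref{subadd}) the set $\bar\Sigma_A=\ell^{-1}(0)$ is a group. The \emph{rigid locus} is
\[
R_A=\{x\in M\mid \phi(x)\in A\mbox{ for all }\phi\in\bar\Sigma_A\}.
\]
It is a closed subset of $A$ and is preserved by $\bar\Sigma_A$. If $R_A=A$ then every element of $\bar\Sigma_A$ preserves $A$, so that $\delta$ is nondegenerate on $\cL(A)$.

For an autonomous Hamiltonian $F\in C_0^\infty(M)$ define
\[
\nu(F)=\sup_{t>0}\frac{\ell(\phi_F^t)}{t}.
\]
Thus $\nu(F)=0$ exactly when the flow of $F$ lies in $\bar\Sigma_A$.

\begin{prop}\label{seminorm}
The function $\nu$ is a seminorm on $C_0^\infty(M)$ with $\nu(F)\leq\osc_MF$, and every $H\in C_0^\infty([0,1]\times M)$ satisfies
\begin{equation}\label{integral}
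\delta(A,\phi_H^1(A))\leq\int_0^1\nu(H_t)\,dt.
\end{equation}
Moreover $\nu$ is the smallest seminorm for which (\ref{integral}) holds.
\end{prop}

\begin{proof}
The bound $\nu(F)\leq\osc_MF$ and the identity $\nu(cF)=|c|\nu(F)$ follow from (\ref{subadd}). Given $s,t>0$, write $t=ks+s'$ with $k\in\Z$ and $0\leq s'<s$. Then
\[
\ell(\phi_F^t)\leq k\,\ell(\phi_F^s)+\ell(\phi_F^{s'})\leq t\,\frac{\ell(\phi_F^s)}{s}+s\osc_MF.
\]
Letting $s\to0$ shows that $\nu(F)=\lim_{s\to0^+}\ell(\phi_F^s)/s$. The isotopy $\phi_F^t\phi_G^t$ is generated by $F+G\circ\phi_F^{-t}$, which differs from $F+G$ by $O(t)$ uniformly on $M$. So (\ref{subadd}) and (\ref{compare}) give
\[
\ell(\phi_{F+G}^t)\leq\ell(\phi_F^t)+\ell(\phi_G^t)+O(t^2),
\]
and hence $\nu(F+G)\leq\nu(F)+\nu(G)$. In particular $t\mapsto\nu(H_t)$ is continuous.

For a positive integer $m$ write $\phi_H^1=\theta_{m-1}\cdots\theta_0$, where $\theta_k=\phi_H^{(k+1)/m}(\phi_H^{k/m})^{-1}$. The map $\theta_k$ is the time-$\frac1m$ map of a Hamiltonian that is uniformly within $O(1/m)$ of the autonomous Hamiltonian $H_{k/m}$. By (\ref{compare}),
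\[
\ell(\theta_k)\leq\frac1m\,\nu(H_{k/m})+O(m^{-2})
\]
uniformly in $k$. Summing over $k$ and letting $m\to\infty$ proves (\ref{integral}).

Finally, if a seminorm $\nu'$ also satisfies (\ref{integral}), then $\ell(\phi_F^t)=\ell(\phi_{tF}^1)\leq t\nu'(F)$ for all $t>0$, so $\nu\leq\nu'$.
\end{proof}

Write $\partial A=A\setminus\Int A$ for the frontier of $A$ in $M$. (So $\partial A=A$ if, for instance, $A$ is a submanifold of positive codimension.) We set
\[
Z_A=R_A\cap\partial A.
\]

\begin{lemma}\label{kernel}
Let $F\in C_0^\infty(M)$. Then $\nu(F)=0$ in each of the following cases:
\begin{itemize}
\item[(i)] $F$ is locally constant on a neighborhood of $\partial A$.
\item[(ii)] $\supp F\cap Z_A=\varnothing$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) the flow of $F$ fixes $\partial A$ pointwise. No other trajectory meets $\partial A$, so the flow preserves $A$.

For (ii) we argue as in \cite[Proposition 2.1]{U2}, with a partition of unity taking the place of the fragmentation lemma. Each $x\notin R_A$ has a neighborhood $U_x$ such that $\psi_x(U_x)\cap A=\varnothing$ for some $\psi_x\in\bar\Sigma_A$. If $G\in C_0^\infty(U_x)$ then $\psi_x\phi_G^t\psi_x^{-1}$ is the identity on $A$, so $\phi_G^t\in\bar\Sigma_A$ and $\nu(G)=0$. If instead $G\in C_0^\infty(\Int A)$ then $\nu(G)=0$ by (i). The sets $U_x$ together with $\Int A$ cover $M\setminus Z_A$. Hence $F$ is a finite sum of functions $G$ of these two kinds, and $\nu(F)=0$ because $\nu$ is a seminorm.
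\end{proof}

\begin{dfn}
Let $\partial A\cup\{\infty\}$ be the one-point compactification of $\partial A$, in which $\infty$ is isolated if $\partial A$ is compact. Extend each $F\in C_0^\infty(M)$ by $F(\infty)=0$. For $Y\subset M$ put
\[
|F|_Y=\sup_C\ \osc_{C\cap(Y\cup\{\infty\})}F,
\]
where $C$ runs over the connected components of $\partial A\cup\{\infty\}$.
\end{dfn}

This is a seminorm, it increases with $Y$, and $|F|_Y\leq\osc_AF\leq\osc_MF$. (If $A$ is noncompact then $F$ takes the value $0$ on $A$.) When $A$ is compact the point $\infty$ plays no role, and $|F|_Y\leq\osc_YF$.

Here is the optimal form of (\ref{usher}).

\begin{theorem}\label{main}
Let $A$ and $Y$ be closed subsets of $M$. The formula
\begin{equation}\label{formula}
\delta(A,A')=\inf\left\{\left.\int_0^1|H_t|_Y\,dt\ \right|\ \phi_H^1(A)=A'\right\}
\end{equation}
holds for all $A'\in\cL(A)$ if and only if $Y$ contains $Z_A=R_A\cap\partial A$.
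\end{theorem}

\begin{proof}
The inequality ``$\geq$'' in (\ref{formula}) holds for every $Y$, since $|H_t|_Y\leq\osc_MH_t$. Suppose that $Y\supset Z_A$. By Proposition \ref{seminorm}, the inequality ``$\leq$'' will follow once we show that
\begin{equation}\label{nubound}
\nu(F)\leq|F|_{Z_A}\qquad\mbox{for all }F\in C_0^\infty(M).
\end{equation}

Write $X=\partial A\cup\{\infty\}$, $Z^+=Z_A\cup\{\infty\}$ and $s=|F|_{Z_A}$, and let $\ep>0$. For each component $C$ of $X$ choose an open interval $J_C$ of length $s+\ep$ containing $F(C\cap Z^+)$. The compact set $\{z\in Z^+\mid F(z)\notin J_C\}$ is disjoint from $C$. In a compact Hausdorff space each component is the intersection of the clopen sets containing it, so some clopen neighborhood of $C$ misses this compact set.

Passing to a finite subcover and taking differences, we obtain a partition of $X$ into clopen sets $W_0,\ldots,W_k$ with $\infty\in W_0$, an open interval $J$ of length $s+\ep$, and constants $c_0=0,c_1,\ldots,c_k$, such that
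\[
F(W_i\cap Z^+)\subset J+c_i\qquad(0\leq i\leq k).
\]
Note that $0=F(\infty)\in J$. The sets $W_1,\ldots,W_k$ are compact subsets of $M$, and $W_0\setminus\{\infty\}$ is closed in $M$. So there is $G\in C_0^\infty(M)$ equal to $c_i$ near $W_i\cap M$ for each $i$. The open set $(F-G)^{-1}(J)$ contains $Z_A$, and we choose a smooth $\chi\co M\to[0,1]$ which is supported in this set and equals $1$ near $Z_A$. Now decompose
\[
F=G+(1-\chi)(F-G)+\chi(F-G).
\]
By Lemma \ref{kernel}, $\nu$ vanishes on the first two terms. The third takes all its values in $J$, because $J$ is an interval containing $0$. Thus $\nu(F)\leq s+\ep$, which proves (\ref{nubound}).

Conversely, suppose that there is a point $x\in Z_A\setminus Y$. Take a Darboux ball $U$ around $x$ that is disjoint from $Y$. As $x\in\partial A$, there is $y\in U\setminus A$. Cutting off a linear function gives $F\in C_0^\infty(U)$ with $\phi_F^1(x)=y$. Then $|F|_Y=0$. But $\phi_F^1\notin\bar\Sigma_A$, since $x\in R_A$ and $y\notin A$. So (\ref{formula}) fails for $A'=\phi_F^1(A)$.
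\end{proof}

Taking $Y=A$ recovers (\ref{usher}). As in \cite{U2}, the formula passes at once to energy-capacity inequalities.

\begin{cor}\label{energy}
If $Y$ is a closed set containing $Z_A$, then for every $B\subset M$,
\[
\inf\{\|\phi\|\mid\phi(A)\cap B=\varnothing\}=\inf\left\{\left.\int_0^1|H_t|_Y\,dt\ \right|\ \phi_H^1(A)\cap B=\varnothing\right\}.
\]
\end{cor}

\begin{proof}
The left side is the infimum of $\delta(A,A')$ over those $A'\in\cL(A)$ that miss $B$.
\end{proof}

For $B=A$ the left side is the \emph{displacement energy} $e(A)$. The passage to components already has a consequence that does not follow directly from (\ref{usher}).

\begin{cor}\label{cantor}
If the closed set $A$ is totally disconnected, then $\delta$ vanishes identically on $\cL(A)$, even if $A$ has positive volume.
\end{cor}

\begin{proof}
Being locally compact and totally disconnected, $\partial A$ has a basis of compact open sets. So all components of $\partial A\cup\{\infty\}$ are points, and $|F|_A=0$ for every $F$.
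\end{proof}

\section{The size of the rigid locus}

To use Theorem \ref{main} one needs to know which points of $A$ can belong to $R_A$. Usher proved that a nonempty rigid locus cannot lie in a closed submanifold of dimension less than $n$, or in a proper analytic subvariety of a K\"ahler manifold \cite[Corollary 2.6, Theorem 2.15]{U2}. He later characterized $R_A$ by displacement energies and deduced that it is monotone in $A$ \cite[Section 3]{U3}. The two vanishing results come from functions that vanish on $R_A$ and have nonzero differential there, and for a fractal set there need not be any such functions.

For subsets of $\R^{2n}$ more is known. Guggisberg and Ziltener \cite{GZ} showed that countably $n$-rectifiable sets of zero $n$-dimensional Hausdorff measure have zero displacement energy, and asked for the least Hausdorff dimension of a set with positive displacement energy in a general $M$. Viterbo \cite{V} had earlier related displacement energy to volume through symplectic reduction. Closest to what follows is a recent argument of Hu \cite[Lemmas 2.1 and 2.2]{Hu}: if every point of a closed set in $\R^{2n}$ is rigid and a Lagrangian projection of the set is proper over a ball that meets the image, then the image has interior points. For compact null sets in $\R^{2n}$ his argument already gives zero displacement energy.

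We will use Hu's triangular waves in Proposition \ref{project}. His Hamiltonians push the set out into the unbounded fibers of the projection. Here we have only a small Darboux chart in an arbitrary manifold, the set may cross the boundary of the chart, and the rest of $A$ may be large and rigid. The next three results deal with these points.

The first lets us move $R_A$ while ignoring the remainder of $A$; compare the commutator argument in \cite[Section 3]{U3}.

\begin{lemma}\label{transfer}
Let $U\subset M$ be open and connected. Suppose that for every $\ep>0$ there is $\psi\in Ham(M,\omega)$ with $\|\psi\|<\ep$ and $\psi(R_A)\cap U=\varnothing$. Then either $U\subset R_A$ or $U\cap R_A=\varnothing$.
\end{lemma}

\begin{proof}
Let $F\in C_0^\infty(U)$. For $\psi$ as in the statement, the support of $F\circ\psi$ misses $R_A$. Lemma \ref{kernel} then gives $\ell(\psi^{-1}\phi_F^1\psi)=0$, and so $\ell(\phi_F^1)<2\ep$ by (\ref{subadd}). Since $\ep$ is arbitrary, $\phi_F^1$ lies in $\bar\Sigma_A$ and therefore preserves $R_A$. The group generated by such maps acts transitively on $U$.
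\end{proof}

\begin{cor}\label{idem}
We have $R_{R_A}=R_A$. Hence $\delta$ is nondegenerate on $\cL(R_A)$.
\end{cor}

\begin{proof}
Write $B=R_A$ and suppose that $x\in B\setminus R_B$. Then there are $\phi\in\bar\Sigma_B$ and a connected open neighborhood $U$ of $x$ with $\phi^{-1}(B)\cap U=\varnothing$. There are maps $\psi$ of arbitrarily small norm with $\psi(B)=\phi^{-1}(B)$, so $U\subset B$ by Lemma \ref{transfer}. But then these maps displace $U$ from itself. This contradicts the theorem of Lalonde and McDuff \cite[Theorem 1.1]{LM} that every nonempty open subset of a symplectic manifold has positive displacement energy.
\end{proof}

Below, $B(r)$ is the open ball of radius $r$ about the origin of $\R^n$. In Darboux coordinates $(q,p)$ we take $\omega=\sum dq_i\wedge dp_i$, so that the flow of a function $f(q)$ is $(q,p)\mapsto(q,p+t\nabla f(q))$.

\begin{prop}\label{project}
Suppose that a Darboux chart centered at $x\in M$ contains the box $D=\bar B(a)\times\bar B(b)$, and that
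\begin{itemize}
\item[(i)] $R_A$ does not meet the sphere $\{0\}\times\partial B(b)$;
\item[(ii)] the image of $R_A\cap D$ under $(q,p)\mapsto q$ has empty interior.
\end{itemize}
Then $x\notin R_A$.
\end{prop}

\begin{proof}
We begin by changing the chart so as to create room in the $p$-direction. By (i), after decreasing $a$ there is $b_0<b$ with $R_A\cap D\subset\{|p|<b_0\}$. Choose a diffeomorphism $g\co\R^n\to B(b)$ which is the identity on $\bar B(b_0)$, and set
\[
\Psi(q,p)=\left((Dg(p)^T)^{-1}q,\ g(p)\right).
\]
This map preserves $\sum q_i\,dp_i$, so it is a symplectic embedding. It is the identity on $\{|p|\leq b_0\}$ and sends $\{|p|>b_0\}$ into itself. Let $\Lambda=5b\sqrt n$, and choose $a'>0$ so small that $\Psi$ maps $D'=\bar B(a')\times\bar B(\Lambda+1)$ into $D$. From now on we use the coordinates on $D'$ given by $\Psi$. In these coordinates we still have $R_A\cap D'\subset\{|p|<b_0\}$, and the $q$-projection $E$ of $R_A\cap D'$ is a compact set with empty interior.

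Fix cutoff functions with values in $[0,1]$: let $\beta\in C_0^\infty(B(a'))$ equal $1$ near $\bar B(a'/2)$, and let $\chi\in C_0^\infty(B(\Lambda+1))$ equal $1$ on $B(\Lambda)$.

Let $\tau>0$. The sets $E-\tau k$ for $k\in\Z^n$ are closed and nowhere dense, so some $v\in\R^n$ lies in none of them. Thus $E$ misses the lattice $v+\tau\Z^n$. By compactness there is $\sigma>0$ such that each $q\in E$ has a coordinate with $\dist(q_i-v_i,\tau\Z)\geq\sigma$. Mollifying $\dist(\cdot,2\tau\Z)$ gives a smooth $h\co\R\to[0,\tau]$ such that $|h'|\leq1$ everywhere and $|h'(s)|=1$ when $\dist(s,\tau\Z)\geq\sigma$. Put
\[
f(q)=3b\,\beta(q)\sum_{i=1}^nh(q_i-v_i).
\]
For all small $\tau$ we have
\[
0\leq f\leq3bn\tau,\qquad|\nabla f|\leq4b\sqrt n,\qquad|\nabla f|\geq3b\ \mbox{ on }E\cap\bar B(a'/2).
\]

Let $\psi$ be the time-one map of $\chi(p)f(q)$, extended by zero to $M$, so that $\|\psi\|\leq3bn\tau$. If $(q,p)\in R_A\cap D'$, then the path $(q,p+t\nabla f(q))$, $0\leq t\leq1$, stays in $\{|p|<\Lambda\}$, where $\chi=1$. Hence $\psi(q,p)=(q,p+\nabla f(q))$. If in addition $|q|<a'/2$, then $|p+\nabla f(q)|>2b$. Points outside $D'$ are fixed by $\psi$. Therefore $\psi(R_A)$ misses the neighborhood $U=B(a'/2)\times B(b)$ of $x$.

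This neighborhood does not depend on $\tau$, so Lemma \ref{transfer} applies. Since $E$ has empty interior, $U$ is not contained in $R_A$. Thus $U\cap R_A=\varnothing$.
\end{proof}

Let $\cH^s$ denote $s$-dimensional Hausdorff measure, taken on $M$ with respect to any Riemannian metric. Let $\mu$ be the $U(n)$-invariant probability measure on the Grassmannian of Lagrangian subspaces $L\subset\R^{2n}$, and let $P_L$ be the orthogonal projection onto $L$.

\begin{prop}\label{dichotomy}
Let $x\in R_A$, and let $X$ be the intersection of $R_A$ with a closed ball about the origin in a Darboux chart centered at $x$. Then either $\cH^{n+1}(X)>0$, or else $P_L(X)$ has nonempty interior in $L$ for $\mu$-almost every $L$.
\end{prop}

\begin{proof}
Assume that $\cH^{n+1}(X)=0$, and write $S_r$ for the sphere of radius $r$ in $\R^{2n}$. Eilenberg's inequality \cite[2.10.25]{Fe} bounds the upper integral $\int^*\cH^n(X\cap S_r)\,dr$ by a constant times $\cH^{n+1}(X)$. So we can fix $r$, less than half the radius of the ball, with $\cH^n(X\cap S_r)=0$.

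Since $U(n)$ is transitive on $S_r$, for $y\in S_r$ the measure $\mu\{L\mid\dist(y,L)\leq\rho\}$ equals the proportion of $S_r$ lying within $\rho$ of a fixed $n$-dimensional subspace. This is at most $C_n(\rho/r)^n$. We can cover $X\cap S_r$ by balls centered on $S_r$ whose radii $\rho_i$ have $\sum\rho_i^n$ as small as we like. Hence almost every $L$ misses $X\cap S_r$. The map $L\mapsto L^\perp=iL$ preserves $\mu$, so also $L^\perp\cap X\cap S_r=\varnothing$ for almost every $L$.

For such an $L$, make a unitary change of coordinates taking $L$ to the $q$-plane. The box with $a=b=r$ lies in our ball and satisfies hypothesis (i) of Proposition \ref{project}. As $x\in R_A$, hypothesis (ii) must fail.
\end{proof}

\begin{dfn}\label{negl}
A subset $N\subset M$, not necessarily closed, is \textbf{negligible} if it is of one of the following two types.
\begin{itemize}
\item[(a)] $N$ is a countable union of sets of finite $\cH^n$-measure, and is purely $n$-unrectifiable, meaning that $\cH^n(N\cap f(\R^n))=0$ for every locally Lipschitz $f\co\R^n\to M$.
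\item[(b)] $N$ is contained in a countable union of smooth submanifolds, of any dimensions, none of which has a coisotropic tangent space.
\end{itemize}
\end{dfn}

Every set with $\cH^n(N)=0$ is of type (a). An analytic subvariety of positive codimension in a K\"ahler manifold is of type (b), being a countable union of complex submanifolds of positive codimension.

We will need Hovila's version \cite[Theorem 4.1]{Hov} of the Besicovitch--Federer theorem: \emph{if $E\subset\R^{2n}$ is $\cH^n$-measurable and purely $n$-unrectifiable with $\cH^n(E)<\infty$, then $\cH^n(P_L(E))=0$ for $\mu$-almost every Lagrangian subspace $L$.} For null sets this is of course trivial.

\begin{theorem}\label{delete}
Let $A$ be any closed subset of any symplectic manifold $(M^{2n},\omega)$, and let $N\subset M$ be negligible. Then $R_A\subset\overline{A\setminus N}$, and so (\ref{formula}) and Corollary \ref{energy} hold with $Y=\overline{A\setminus N}$. In particular, if $A$ is compact and $A'\in\cL(A)$, then
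\begin{align*}
\delta(A,A')&=\inf\left\{\left.\int_0^1\osc_{A\setminus N}H_t\,dt\ \right|\ \phi_H^1(A)=A'\right\}\\
&=\inf\left\{\left.\int_0^1\essosc_AH_t\,dt\ \right|\ \phi_H^1(A)=A'\right\},
\end{align*}
where $\essosc_A$ is the essential oscillation with respect to the restriction of $\cH^n$ to $A$ (taken to be zero if $\cH^n(A)=0$). For noncompact $A$ the same formulas hold once $0$ is included among the values of $H_t$.
\end{theorem}

\begin{proof}
Suppose that some $x\in R_A$ lies outside $\overline{A\setminus N}$. Then $R_A\cap U\subset N$ for some open neighborhood $U$ of $x$.

Let $N$ be of type (a), and take $X$ as in Proposition \ref{dichotomy} for a ball contained in $U$. The compact set $X\subset N$ is a countable union of purely unrectifiable Borel sets of finite $\cH^n$-measure. Hence $\cH^{n+1}(X)=0$, and by Hovila's theorem $\cH^n(P_L(X))=0$ for almost every $L$. This contradicts Proposition \ref{dichotomy}.

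For type (b) we combine the Baire category theorem with the reasoning of \cite[Corollary 2.3]{U2}. Each submanifold is a countable union of compact sets, and $R_A\cap U$ is a nonempty locally compact space. So there are an open set $U'\subset U$ and one of our submanifolds $S$ such that $\varnothing\neq R_A\cap U'\subset S$. Pick $y\in R_A\cap U'$. As $T_yS$ is not coisotropic, there is $F\in C_0^\infty(U')$ which vanishes on $S$ and has $X_F(y)\notin T_yS$. Then $F$ vanishes on $R_A$, so $\nu(F)=0$ by (\ref{nubound}), and the flow of $F$ preserves $R_A$. The curve $\phi_F^t(y)$ therefore stays in $R_A\cap U'\subset S$, a contradiction.

Thus $R_A\subset Y=\overline{A\setminus N}$, and Theorem \ref{main} applies. For compact $A$ we have $|F|_Y\leq\osc_{A\setminus N}F\leq\osc_MF$, which gives the first displayed formula. For the second, let $N$ consist of those points of $A$ that have a neighborhood meeting $A$ in an $\cH^n$-null set. Countably many such neighborhoods cover $N$, so $\cH^n(N)=0$, and $\osc_{A\setminus N}F=\essosc_AF$ for continuous $F$. In the noncompact case one argues in the same way with $(A\setminus N)\cup\{\infty\}$.
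\end{proof}

\begin{cor}\label{small}
If the closed set $A$ is negligible, for instance if $\cH^n(A)=0$, then $\delta$ vanishes identically on $\cL(A)$. In particular, if such a set is displaceable then $e(A)=0$.
\end{cor}

\begin{proof}
Take $N=A$ in Theorem \ref{delete}.
\end{proof}

\begin{remark}
Let $L$ be a closed Lagrangian submanifold of a geometrically bounded manifold. Chekanov proved that $e(L)>0$ \cite{Ch98} and that $\delta$ is nondegenerate on $\cL(L)$ \cite{Ch00}. So in Theorem \ref{delete} the exponent $n$ cannot be increased, and unrectifiability cannot be dropped from Definition \ref{negl}(a). Taking $L$ to be a small torus in a Darboux chart, we see that in every geometrically bounded manifold the least Hausdorff dimension of a closed set with $0<e(A)<\infty$ is exactly $n$. This answers the question of \cite{GZ} for displaceable closed sets, with no rectifiability assumption. We make no claim that null sets in a general $M$ are always displaceable.
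\end{remark}

\subsection{Covering dimension}

A compact set with $\cH^n(A)=0$ has covering dimension less than $n$, and Corollary \ref{cantor} disposes of all closed sets of covering dimension zero. It is natural to guess that Corollary \ref{small} holds whenever the covering dimension is less than $n$. We show in Theorem \ref{wild} that this is false for every $n\geq3$.

The example is an intersection of symplectically embedded cubes, each avoiding a fine grid of codimension three. Some care is needed, since Haim-Kislev, Hind and Ostrover \cite{HHO} found grids of codimension two that cannot be avoided by large balls. Our tool is an explicit Hamiltonian version of the spiraling construction behind Gromov's isosymplectic embedding theorem (\cite[3.4.2]{Gr}, \cite[Section 12.1]{EM}). It slides a symplectic plane of codimension two along itself, storing the lost area in a thin spiral.

Let $n\geq2$. Choose linear coordinates $x_1,\ldots,x_{2n}$ on $\R^{2n}$ whose Poisson brackets $\{x_a,x_b\}$ are nonzero for all $a\neq b$; a generic basis has this property. Then every plane $\{x_a=c,\ x_b=c'\}$ with $a\neq b$ is symplectic. In this subsection distances are measured in the norm $\max_i|x_i|$, and $Q(r)$ is the cube $\{\max_i|x_i|\leq r\}$.

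\begin{lemma}\label{slide}
Let $a,b,j$ be distinct, let $V=\{x_a=c,\ x_b=c'\}$, let $0<r'<r$, and let $\eta,\ep>0$. Then there is $\psi\in Ham(\R^{2n},\omega)$, supported in $\Int Q(r)\cap\{|x_j|>\eta/2\}$, such that
\begin{itemize}
\item[(i)] $\psi\big(V\cap\{|x_j|\geq\eta\}\big)\cap Q(r')=\varnothing$;
\item[(ii)] $|x_i\circ\psi-x_i|<\ep$ everywhere, for each $i\neq j$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct a map supported in $\Int Q(r)\cap\{x_j>\eta/2\}$ which satisfies (ii) and moves $V\cap\{x_j\geq\eta\}$ off $Q(r')$. The same construction with $-x_j$ in place of $x_j$ gives a second map with disjoint support, and $\psi$ is the product of the two.

Let $W$ be the symplectic complement of the direction of $V$. Identify $W$ with $\C$ so that $\omega|_W=d\xi\wedge d\zeta$ in the coordinate $w=\xi+i\zeta$, and write points of $\R^{2n}$ as $y+w$ with $y\in V$ and $w\in W$. The vector $v=\partial/\partial x_j$ is tangent to $V$. Let $\lambda\co V\to\R$ be an affine function with Hamiltonian vector field $v$. It is constant along lines parallel to $v$.

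Fix $r''\in(r',r)$. Choose $\gamma\in C_0^\infty(V)$ with $\gamma\geq0$, supported in $\Int Q(r)\cap\{x_j>\eta/2\}$ and equal to $1$ on $V\cap Q(r'')\cap\{x_j\geq\eta\}$. Choose a smooth $\kappa\co\R\to[0,1]$ equal to $1$ on $(-\infty,4r]$ and to $0$ on $[4r+1,\infty)$. For a large parameter $k$ put
\[
u=\sqrt k\,w,\qquad\Theta=\bar u\,e^{ik\lambda(y)},\qquad H=\frac1k\,\gamma(y)\,\kappa(|u|^2)\im\Theta.
\]
Our map will be $\phi_H^T$ with $T=2\sqrt r$. On the support of $H$ we have $|w|=O(k^{-1/2})$, so for large $k$ this support lies in $\Int Q(r)\cap\{x_j>\eta/2\}$. Hamilton's equations give
\begin{equation}\label{ham}
\begin{aligned}
\dot y&=\gamma\kappa\,(\re\Theta)\,v+\frac1k\,\kappa\,(\im\Theta)\,X_\gamma&&\mbox{everywhere},\\
\dot u&=\gamma(y)\,e^{ik\lambda(y)}&&\mbox{where }|u|^2<4r.
\end{aligned}
\end{equation}
On the support of $H$, then, $\dot y$ is a multiple of $v$ up to an error $O(1/k)$. Since $w$ stays $O(k^{-1/2})$ there, (ii) holds for large $k$.

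Now let $y_0\in V$, and let $\rho(t)$ solve
\[
\dot\rho=\gamma\big(y_0+\tfrac12\rho^2v\big),\qquad\rho(0)=0.
\]
This equation is autonomous. So either $\rho\equiv0$, or $\gamma(y_0+\frac12\rho^2v)$ never vanishes, in which case $y_0+\frac12\rho^2v$ remains in $\Int Q(r)$. In both cases $\rho^2<4r$. Along the curve
\[
y(t)=y_0+\tfrac12\rho(t)^2v,\qquad u(t)=\rho(t)\,e^{ik\lambda(y_0)}
\]
we have $\Theta=\rho\in\R$, so by (\ref{ham}) this curve is the trajectory of $y_0$.

Suppose that $x_j(y_0)\geq\eta$. Along $y(t)$ the coordinate $x_j$ is nondecreasing and the others are constant. If $y(T)$ belonged to $Q(r'')$, we would thus have $\gamma(y(t))=1$ for all $t\in[0,T]$. That would give $\rho(T)^2=T^2=4r$, which is impossible. So $y(T)\notin Q(r'')$, and for large $k$, independently of $y_0$, we get $y(T)+w(T)\notin Q(r')$.
\end{proof}

For $d>0$ let $S_d$ be the closed set of points having at least three coordinates in $d(\Z+\frac12)$.

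\begin{prop}\label{grid}
For all $0<r'<r$ and $d>0$ there is $\psi\in Ham(\R^{2n},\omega)$, supported in $\Int Q(r)$, with $\psi(S_d)\cap Q(r')=\varnothing$.
\end{prop}

\begin{proof}
The set $S_d\cap Q(r)$ is covered by finitely many planes $P_1,\ldots,P_m$, where $P_k$ is given by setting three coordinates $x_{j_k},x_{a_k},x_{b_k}$ equal to elements of $d(\Z+\frac12)$. Arrange that $j_k<a_k<b_k$ for each $k$ and that $j_1\leq\cdots\leq j_m$. Let $V_k\supset P_k$ be the plane obtained by dropping the condition on $x_{j_k}$, and put
\[
\eta_k=2^{-k-1}d,\qquad T_k=V_k\cap\{|x_{j_k}|\geq\eta_k\}.
\]
Fix radii $r=r_0>r_1>\cdots>r_m=r'$.

We choose maps $\psi_m,\psi_{m-1},\ldots,\psi_1$, in that order, by Lemma \ref{slide}. The map $\psi_k$ is supported in $\Int Q(r_{k-1})\cap\{|x_{j_k}|>\eta_k/2\}$, moves $T_k$ off $Q(r_k)$, and changes each coordinate other than $x_{j_k}$ by less than
\[
\ep_k=\frac1m\min\{d/4,\sigma_{k+1},\ldots,\sigma_m\}.
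\]
Here $\sigma_i>0$ is the distance from the closed set $T_i$ to the compact set $\psi_i^{-1}(Q(r_i))$, which is known once $\psi_i$ has been chosen. Let $\psi=\psi_m\cdots\psi_1$.

Take $z\in P_k$ and put $z'=\psi_{k-1}\cdots\psi_1(z)$. For $i<k$ we have $j_i\leq j_k<a_k<b_k$. So the coordinates $x_{a_k}$ and $x_{b_k}$ of $z'$ differ from those of $z$ by less than $\sigma_k$. Next, $|x_{j_k}(z)|\geq d/2$. The maps $\psi_i$ with $j_i<j_k$ are applied first, and they leave $|x_{j_k}|\geq d/4\geq\eta_k$. The remaining $\psi_i$ with $i<k$ have $j_i=j_k$ and are supported in $\{|x_{j_k}|>\eta_k\}$, so they preserve $\{|x_{j_k}|\geq\eta_k\}$.

It follows that $\dist(z',T_k)<\sigma_k$, and hence that $\psi_k(z')\notin Q(r_k)$. The maps $\psi_i$ with $i>k$ are supported in $Q(r_k)$, so $\psi(z)=\psi_k(z')\notin Q(r')$. Points of $S_d$ outside $Q(r)$ are fixed by $\psi$.
\end{proof}

\begin{theorem}\label{wild}
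For every $n\geq2$ there is a compact set $A\subset\R^{2n}$ of covering dimension at most two with $e(A)>0$. Its rigid locus is a nonempty compact set of covering dimension at most two on whose orbit $\delta$ is nondegenerate.
\end{theorem}

\begin{proof}
Observe first that any compact set $K$ disjoint from $S_d$ admits a continuous map to a finite two-dimensional polyhedron whose fibers have diameter at most $d$. Indeed, let $0<\sigma<\min\{d/2,\dist(K,S_d)\}$. Let $g\co\R\to\R$ be the continuous function that sends $s$ to the nearest point of $d\Z$ when $\dist(s,d(\Z+\frac12))\geq\sigma$ and is affine on the remaining intervals. Then $|g(s)-s|\leq d/2$. A point of $K$ has at most two coordinates within $\sigma$ of $d(\Z+\frac12)$. So applying $g$ to each coordinate maps $K$ into the $2$-skeleton of the cubical lattice $d\Z^{2n}$, as required.

Put $r_k=1+2^{-k}$. We construct Hamiltonian diffeomorphisms $\Phi_k$, starting with the identity $\Phi_0$, and set $K_k=\Phi_k(Q(r_k))$. Given $\Phi_k$, choose $d>0$ so small that $\Phi_k$ takes subsets of $Q(r_k)$ of diameter at most $d$ to sets of diameter less than $2^{-k}$. Let $\psi$ be given by Proposition \ref{grid} for $r=r_k$, $r'=r_{k+1}$ and this $d$, and put $\Phi_{k+1}=\Phi_k\psi^{-1}$. The compact set $\psi^{-1}(Q(r_{k+1}))$ lies in $Q(r_k)\setminus S_d$. Hence $K_{k+1}\subset K_k$, and $K_{k+1}$ maps to a two-dimensional polyhedron with fibers of diameter less than $2^{-k}$.

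Let $A=\bigcap_kK_k$. Pulling back fine open covers of these polyhedra gives arbitrarily fine open covers of $A$ in which no point lies in more than three sets. So $A$ has covering dimension at most two.

If $\phi$ displaces $A$, then by compactness it displaces some $K_k$, and so $\Phi_k^{-1}\phi\Phi_k$ displaces $Q(1)$. The Hofer norm is invariant under conjugation, so $e(A)\geq e(Q(1))$, and the latter is positive by \cite{Ho}.

Finally, $A$ is displaceable, being a compact subset of $\R^{2n}$. Thus $\delta$ does not vanish identically on $\cL(A)$, and $R_A\neq\varnothing$ by Theorem \ref{main}. As a closed subset of $A$, the set $R_A$ has covering dimension at most two, and $\delta$ is nondegenerate on its orbit by Corollary \ref{idem}.
\end{proof}

\begin{remark}
By Corollary \ref{small} and Chekanov's theorem, the least Hausdorff dimension of a compact subset of $\R^{2n}$ with positive displacement energy is $n$. By Corollary \ref{cantor} and Theorem \ref{wild}, the least covering dimension of such a set is either one or two. For $n=1$ a circle shows that it is one. I do not know which value is correct when $n\geq2$.
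\end{remark}

\end{document}
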